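\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\def\a{\alpha}
\def\b{\beta}
\def\f{\varphi}
\def\e{\varepsilon}
\def\H{\mathcal H}
\def\A{\mathcal A}
\def\F{\mathcal F}
\def\T{\mathcal T}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\bp{{\bf p}}

\title{Norm distance and modular structure of Gaussian states on the Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the norm distance between any two Gaussian states on the Weyl algebra, up to universal multiplicative constants. It is given by a norm of the difference of the covariances, expressed by the modular Hamiltonian of only one of the two states. There is no assumption on dimension, energy, faithfulness or factoriality. The finiteness of the same norm gives a linear criterion for quasi-equivalence, so we have a quantitative form of the theorems of Araki--Yamagami and Longo. As an application, we find the exact order at which the massive vacuum of the free scalar field converges locally to the massless one, in one, two and three space dimensions.
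\end{abstract}

\section{Introduction}
Let $H$ be a real linear space with a symplectic form $\b$, possibly degenerate. The Weyl $C^*$-algebra $C^*(H)$ is the universal $C^*$-algebra generated by unitaries $V(h)$, $h\in H$, such that
\[
V(h+k)=e^{i\b(h,k)}V(h)V(k)\,,\qquad h,k\in H\,.
\]
A real scalar product $\a$ on $H$ is \emph{compatible} with $\b$ if $\b(h,k)^2\le\a(h,h)\a(k,k)$. It then defines the Gaussian state
\[
\f_\a\big(V(h)\big)=e^{-\frac12\a(h,h)}\,.
\]
Given two such states, one may ask whether they are quasi-equivalent and, more precisely, how large $\|\f_{\a'}-\f_\a\|$ is. The second question is the subject of this paper.

The first question goes back to Shale \cite{Sh} and van Daele \cite{vD}, and was solved in general by Araki and Yamagami \cite{AY82}. Longo \cite[Thm.~4.2]{Lo} gave a modular solution for factorial standard subspaces. It consists of two Hilbert--Schmidt conditions, built from the differences of the operators $i\coth(L/2)$ and $i/\sinh(L/2)$, where $L$ runs over the modular Hamiltonians of the two states. Conti and Morsella \cite{CM} put the general criterion in modular form, and Caminiti, Capeccia and Sorce \cite{CCS} gave a new proof of it. These general criteria are qualitative, and require a functional calculus for both states. This is an obstacle in Quantum Field Theory, where often only one modular Hamiltonian is manageable, see \cite[Introduction]{CM}.

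For $\b=0$, the second question concerns the total variation distance between Gaussian measures, that was determined up to universal constants by Devroye, Mehrabian and Reddad \cite{DMR}. In the noncommutative case, there is a determinant formula for the transition amplitude $\tau$ of the two states \cite{Ho72,Ya}. One has
\begin{equation}\label{tau}
1-\tau\le\tfrac12\|\f_{\a'}-\f_\a\|\le\sqrt{1-\tau^2}\,,
\end{equation}
but both orders of magnitude occur as $\tau\to1$. Upper bounds in terms of the covariances were obtained by Holevo \cite{Ho24} and by Bittel et al.\ \cite{B1,B2}. The closest two-sided result known to us is due to Chen et al.\ \cite{C1}: for $n$ modes, small norm distances are comparable with the distance of the Wigner functions up to a factor $\sqrt n$, and this loss does occur. For ordered covariances, the factor can be replaced by one that diverges at zero temperature \cite{C2}.

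We shall give an estimate with no loss. Write $\a'(h,k)=\a\big(h,(1+X)k\big)$ and suppose, for the moment, that $\a$ has a modular Hamiltonian $L$. Our main result (Theorem \ref{main}, with Theorem \ref{modular}) is
\begin{equation}\label{intro1}
\|\f_{\a'}-\f_\a\|\asymp\min\Big\{1,\ \inf\big(\|Y\|_1+\|Z\|_2+\|W\|_2\big)\Big\}\,,
\end{equation}
where the infimum is over all decompositions, with $Y,Z,W$ symmetric,
\begin{equation}\label{intro2}
X=Y+\Big\{\frac1{\cosh(L/2)},Z\Big\}+\big[\,i\tanh(L/2),W\,\big]\,.
\end{equation}
Here $\{\cdot,\cdot\}$ is the anti-commutator, and $\asymp$ means that each side is bounded by a universal multiple of the other. The infimum over operators can be replaced by one over a real parameter. With $S=2(1+e^L)^{-1}$, acting on the complexification of $H$, and $\sigma(x)=\sgn(x)|x|^{1/2}$, we have
\begin{equation}\label{intro3}
\|\f_{\a'}-\f_\a\|\asymp\min\Big\{1,\ \inf\big\{\lambda>0:\|\sigma(S+X/\lambda)-\sigma(S)\|_2\le1\big\}\Big\}\,.
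\end{equation}
Written by means of the polariser, these formulas hold for all pairs of Gaussian states. Non-zero means are treated in Corollary \ref{means}. We give numerical values for the constants, but do not claim that they are the best ones.

Moreover, the two states are quasi-equivalent iff $\a$ and $\a'$ are equivalent and a decomposition \eqref{intro2} exists with $Y$ trace class and $Z,W$ Hilbert--Schmidt (Theorem \ref{qe}). This condition is linear in $X$, and does not involve the modular data of $\a'$. For a pure reference state, it reduces to a condition found in \cite{CCS}. Our proof does not use the previous criteria, and the Araki--Yamagami theorem is a consequence of it.

We expand $\f_{\a'}$ in powers of $X$ on the Fock space of $\a$, and test the first order term with a truncated quadratic observable. Differentiation in the covariance was used for upper bounds in \cite{B1}. Sums of $L^1$ and weighted $L^2$ norms, as in \eqref{intro1}, are familiar from Rosenthal type inequalities, see Junge \cite{Ju} for the noncommutative case. For classical product measures, constant factor formulas for the total variation distance were recently found in \cite{Sm,AKVZ}.

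The paper has four further sections. We first study our norm at the one-particle level, and then the expansion on the Fock space. The results on Gaussian states follow, and the last section concerns the free scalar field.

\section{Basic structure}
In this section we introduce a norm on the symmetric forms on $H$ and relate it to the modular data.

\subsection{One-particle structure}
Fix a compatible scalar product $\a$. By \cite[Prop.~2.1]{Lo}, we may regard $H$ as a real linear subspace of a complex Hilbert space $\H$, with $H+iH$ dense and
\[
(h,k)=\a(h,k)+i\b(h,k)\,,\qquad h,k\in H\,.
\]
Scalar products are linear in the second variable. The \emph{polariser} is the skew-selfadjoint contraction $D$ on the closure $\bar H$ such that $\b(h,k)=\a(h,Dk)$. On the complexification $\bar H_\CC$, with imaginary unit $\iota$, we consider the positive operators $S$, $\bar S$, and on $\bar H$ the positive operator $G$, given by
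\[
S=1+\iota D\,,\qquad\bar S=1-\iota D\,,\qquad G=\sqrt{1+D^2}\,.
\]
Operators on $\bar H$ are promoted to $\bar H_\CC$ with the same symbol; this preserves the Schatten norms. So $G^2=S\bar S$. If $\bar H$ is a standard subspace, with modular Hamiltonian $L=\log\Delta$, then (\cite[Prop.~2.4]{Lo}, \cite[Prop.~2.1]{CM})
\begin{equation}\label{DL}
D=i\tanh(L/2)\big|_{\bar H}\,,\qquad G=\frac1{\cosh(L/2)}\Big|_{\bar H}\,,
\end{equation}
and $S$ corresponds to $2(1+\Delta)^{-1}$ under the identification of $\bar H_\CC$ with $\bar H+i\bar H$. We never assume that $\bar H$ is standard or factorial.

\subsection{A norm on symmetric forms}
Let $X$ be a real, symmetric bilinear form on $H$. If $X$ is bounded, we identify it with a symmetric operator on $\bar H$ by means of $\a$. Consider the decompositions
\begin{equation}\label{dec}
X(h,h)=(h,Yh)+\Re(\psi,h\otimes h)\,,\qquad h\in H\,,
\end{equation}
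where $Y$ is a complex linear, selfadjoint, trace class operator on $\H$ and $\psi$ belongs to the symmetric tensor square $\H\otimes_s\H$. We set
\[
N_\a(X)=\inf\big\{\|Y\|_1+\|\psi\|\big\}\in[0,\infty]\,,
\]
the infimum being over all such decompositions.

Let $\F(H)$ be the space of real symmetric tensors $A=\sum_jc_j\,h_j\otimes h_j$ (finite sums, $c_j\in\RR$, $h_j\in H$). We view $A$ as the operator $k\mapsto\sum_jc_j\a(h_j,k)h_j$ on $\bar H$. We also associate with $A$ an operator on $\H$, a vector in $\H\otimes_s\H$ and a number:
\[
\hat A=\sum_jc_j|h_j\rangle\langle h_j|\,,\qquad
\psi_A=\sum_jc_j\,h_j\otimes h_j\,,\qquad
\langle X,A\rangle=\sum_jc_jX(h_j,h_j)\,.
\]
If $X$ is bounded, $\langle X,A\rangle=\Tr(XA)$. Finally, put
\[
\nu_\a(A)=\max\big\{\|\hat A\|,\|\psi_A\|\big\}\,.
\]
We drop the subscript $\a$ when no confusion can arise.

\begin{lemma}\label{dual}
We have $N(X)=\sup\{\langle X,A\rangle:A\in\F(H),\ \nu(A)\le1\}$. If $N(X)$ is finite, the infimum that defines it is attained.
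\end{lemma}
\begin{proof}
Eq.~\eqref{dec} means that $\langle X,A\rangle=\Tr(Y\hat A)+\Re(\psi,\psi_A)$ for all $A$. So the supremum is at most $N(X)$. Conversely, if the supremum is finite, it is the norm of the functional $(\hat A,\psi_A)\mapsto\langle X,A\rangle$. This is defined on a subspace of the real Banach space of pairs (compact selfadjoint operator, vector in $\H\otimes_s\H$), with the maximum norm. A Hahn--Banach extension is given by a pair $(Y,\psi)$, and its norm is $\|Y\|_1+\|\psi\|$.
\end{proof}

Note that $\nu(A)$ depends only on the $c_j$ and on the scalar products $(h_j,h_l)$. Therefore $N(X)$ does not change if $\H$ is enlarged, and
\begin{equation}\label{finite}
N_\a(X)=\sup\big\{N_{\a|_{H_0}}(X|_{H_0}):H_0\subset H,\ \dim H_0<\infty\big\}\,.
\end{equation}

\begin{lemma}\label{ineq}
For $A\in\F(H)$ we have $\|A\|\le\nu(A)$, $\|\hat A\|\le2\|A\|$ and
\begin{equation}\label{q}
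\|\psi_A\|^2=\Tr(A^2+ADAD)=\|\bar S^{1/2}AS^{1/2}\|_2^2=\|GA\|_2^2+\tfrac12\|[A,D]\|_2^2\,.
\end{equation}
Moreover $\frac12\|X\|_2\le N(X)\le\|X\|_1$, and $|X(h,h)|\le N(X)\|h\|^2$.
\end{lemma}
\begin{proof}
As $(\Re z)^2=\frac12|z|^2+\frac12\Re z^2$, we have
\[
\a(k,Ak)=\tfrac12(k,\hat Ak)+\tfrac12\Re(k\otimes k,\psi_A)\,,\qquad k\in\bar H\,,
\]
so $\|A\|\le\nu(A)$. We may choose the $h_j$ orthonormal for $\a$; then $\|A\|=\max|c_j|$. Bessel's inequality for the real orthonormal families $\{h_j\}$ and $\{ih_j\}$ gives $\sum_j|(h_j,\xi)|^2\le2\|\xi\|^2$, $\xi\in\H$. Thus $\|\hat A\|\le2\|A\|$. Next,
\begin{equation}\label{q2}
\|\psi_A\|^2=\sum_{j,l}c_jc_l\big(\a(h_j,h_l)^2-\b(h_j,h_l)^2\big)=\Tr(A^2+ADAD)\,.
\end{equation}
This is equal to $\Tr(A\bar SAS)$. Since $\|[A,D]\|_2^2=2\Tr(ADAD-A^2D^2)$, we get \eqref{q}.

In particular $\|A\|\le\nu(A)\le2\|A\|_2$, and $\nu(h\otimes h)=\|h\|^2$. The last assertions follow by Lemma \ref{dual}.
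\end{proof}

\subsection{Expression by the modular data}
For a bounded $X$, we set
\[
M(X)=\inf\big\{\|Y\|_1+\|Z\|_2+\|W\|_2:\ X=Y+\{G,Z\}+[D,W]\big\}\,,
\]
where $Y,Z,W$ are now real linear, symmetric operators on $\bar H$. With $\sigma(x)=\sgn(x)|x|^{1/2}$, we also set
\[
F(X)=\|\sigma(S+X)-S^{1/2}\|_2\,,\qquad\Lambda(X)=\inf\{\lambda>0:F(X/\lambda)\le1\}\,.
\]
If $X$ is unbounded, these three quantities are $+\infty$ by definition.

We need two known inequalities for bounded operators. The first is due to Powers and St\o rmer \cite[Lemma 4.1]{PS}, the second to Araki and Yamagami \cite{AY81}:
\begin{gather}
\|P_1^{1/2}-P_2^{1/2}\|_2^2\le\|P_1-P_2\|_1\,,\qquad P_1,P_2\ge0\,,\label{PS}\\
\big\||T_1|-|T_2|\big\|_2\le\sqrt2\,\|T_1-T_2\|_2\,.\label{AY}
\end{gather}

\begin{theorem}\label{modular}
For every symmetric form $X$ on $H$ we have
\[
\tfrac12N(X)\le M(X)\le2N(X)\,,\qquad\tfrac17N(X)\le\Lambda(X)\le24N(X)\,.
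\]
Moreover, $N(X)<\infty$ iff $F(X)<\infty$.
\end{theorem}
\begin{proof}
By Lemma \ref{ineq}, we may assume that $X$ is bounded. We have
\[
\Tr\big((\{G,Z\}+[D,W])A\big)=\Tr\big(Z\{G,A\}\big)+\Tr\big(W[A,D]\big)\,.
\]
So the argument of Lemma \ref{dual} shows that $M$ is the dual norm of
\[
\nu'(A)=\max\big\{\|A\|,\|\{G,A\}\|_2,\|[A,D]\|_2\big\}\,.
\]
As $\Tr(AGAG)\ge0$, we have $2\|GA\|_2^2\le\|\{G,A\}\|_2^2\le4\|GA\|_2^2$. Lemma \ref{ineq} then gives $\frac12\nu\le\nu'\le2\nu$, hence the first assertion.

\emph{Upper bound for $F$.} Let $X=Y+\{G,Z\}+[D,W]$ and $m=\|Y\|_1+\|Z\|_2+\|W\|_2$. Put
\[
K=\bar S^{1/2}Z-\iota S^{1/2}W\,,\qquad P=|S^{1/2}+K|^2\,,\qquad T=S+X\,.
\]
Then $\|K\|_2\le\sqrt2\,m$ and $S^{1/2}K+K^*S^{1/2}=\{G,Z\}+[D,W]$. Thus $T-P=Y-K^*K$ has trace norm at most $\eta=m+2m^2$.

Write $T=T_+-T_-$ and let $e$ be the support of $T_-$. Since $0\le T_-\le e(P-T)e$, we have $\|T_-\|_1\le\eta$, so $\|T_+-P\|_1\le2\eta$. By \eqref{PS} and \eqref{AY},
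\begin{align}
F(X)&\le\|T_-^{1/2}\|_2+\|T_+^{1/2}-P^{1/2}\|_2+\|P^{1/2}-S^{1/2}\|_2\notag\\
&\le(1+\sqrt2)\sqrt{m+2m^2}+2m\,.\label{Fup}
\end{align}
The right hand side is less than $1$ if $m\le1/12$. By homogeneity, $\Lambda\le12M\le24N$.

\emph{Lower bound for $F$.} Let $F=F(X)<\infty$ and
\[
E=\sigma(T)-S^{1/2}\,,\qquad E'=|\sigma(T)|-S^{1/2}\,.
\]
Then $\|E\|_2=F$, and $\|E'\|_2\le\sqrt2F$ by \eqref{AY}. As $T=\sigma(T)|\sigma(T)|$, we have
\[
X=ES^{1/2}+S^{1/2}E'+EE'\,.
\]
Let $\nu(A)\le1$. Since $X,D,A$ are real operators, $\Tr(XA)=\Re\Tr(X\bar SA)$. By Lemma \ref{ineq},
\[
\|S^{1/2}\bar SA\|_2\le\sqrt2\,\|GA\|_2\le\sqrt2\,,\qquad\|\bar SAS^{1/2}\|_2\le\sqrt2\,,\qquad\|\bar SA\|\le2\,.
\]
Estimating the three terms by the Schwarz inequality, we get
\begin{equation}\label{Flow}
N(X)\le(2+\sqrt2)F+2\sqrt2\,F^2\,.
\end{equation}
So $F(X/\lambda)\le1$ implies $N(X)\le7\lambda$. The last assertion follows from \eqref{Fup} and \eqref{Flow}.
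\end{proof}

\subsection{Change of the scalar product}
Let $\a'$ be a second compatible scalar product, and set
\[
X=\a'-\a\,,\qquad\a_t=\a+tX\,,\quad0\le t\le1\,.
\]
Every $\a_t$ is compatible with $\b$.

\begin{lemma}\label{mono}
We have $(1-t)\nu_\a\le\nu_{\a_t}$ and $t\,\nu_{\a'}\le\nu_{\a_t}$. Hence
\[
N_{\a_t}(X)\le2\max\{N_\a(X),N_{\a'}(X)\}\,.
\]
\end{lemma}
\begin{proof}
Let $\H_t$ be the one-particle space of $\a_t$, and $t<1$. The quantity
\[
\|h+ik\|_t^2=\a_t(h,h)+\a_t(k,k)-2\b(h,k)
\]
is affine in $t$ and non-negative on $[0,1]$. So the identity of $H$ extends to a complex linear map $R:\H_t\to\H_0$ with $\|R\|^2\le(1-t)^{-1}$. The maps $R\cdot R^*$ and $R\otimes R$ carry $\hat A$ and $\psi_A$ for $\a_t$ to those for $\a$. This proves the first inequality, and the second is symmetric. Now use Lemma \ref{dual} and $\max\{t,1-t\}\ge1/2$.
\end{proof}

\begin{lemma}\label{base}
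If $\a$ and $\a'$ are equivalent and $N_\a(X)<\infty$, then $N_{\a'}(X)<\infty$.
\end{lemma}
\begin{proof}
By Lemma \ref{dual}, it suffices to bound $\nu_\a(A)$ on the set $\nu_{\a'}(A)\le1$. The operator norm of $A$ is the supremum of $|\sum_jc_j\ell(h_j)^2|$ over the linear functionals $\ell$ of norm one. So it changes by a bounded factor when $\a'$ is replaced by $\a$. Thus, with all operators and norms referred to $\a$, we have $\|A\|\le C$ and $\|\hat A\|\le2C$, with $C$ independent of $A$.

Put $q=\|\psi_A\|$ and $N=N_\a(X)$. The last expression in \eqref{q} gives $\|\psi_{A^2}\|\le2Cq$, so $\nu_\a(A^2)\le2C(C+q)$. By \eqref{q2}, the value of $\|\psi_A\|^2$ for $\a'$ is $q^2+2\Tr(XA^2)+\Tr(XAXA)$, and this is at most $1$. As $\|X\|_2\le2N$, we get
\[
q^2\le1+4NC(C+q)+4N^2C^2\,,
\]
so $q$ is bounded.
\end{proof}

\section{Perturbations on the Fock space}
We now realise $\f_{\a+X}$ on the Bose Fock space $e^\H$ of $\a$, for a small $X$.

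Let $\Omega$ be the vacuum vector, and let $a(\cdot)$, $a^*(\cdot)$ be the annihilation and creation operators, with $[a(h),a^*(k)]=(h,k)$. With $\Phi(h)$ the closure of $a(h)+a^*(h)$, the GNS representation $\pi_\a$ of $\f_\a$ is $V(h)\mapsto e^{i\Phi(h)}$. We set $\A(H)=\pi_\a(C^*(H))''$. By Kaplansky's theorem, a normal functional on $\A(H)$ has the same norm as the functional it induces on $C^*(H)$.

\subsection{Quadratic observables}
For $\psi\in\H\otimes_s\H$, let $a^*(\psi)$ be the pair creation operator. It maps an $n$-particle vector $\xi$ to the symmetrisation of $\sqrt{(n+1)(n+2)}\,\psi\otimes\xi$. Let $a(\psi)$ be its adjoint. Thus $a^*(h\otimes h)=a^*(h)^2$ and
\begin{equation}\label{pair}
\|a^*(\psi)\xi\|\le\sqrt{(n+1)(n+2)}\,\|\psi\|\|\xi\|\,,\qquad\|a(\psi)\xi\|\le\sqrt{n(n-1)}\,\|\psi\|\|\xi\|\,,
\end{equation}
if $\xi$ has at most $n$ particles. For $A\in\F(H)$ we define, on the finite particle vectors,
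\[
Q_A=\sum_jc_j\big(\Phi(h_j)^2-\a(h_j,h_j)\big)=a^*(\psi_A)+2\,d\Gamma(\hat A)+a(\psi_A)\,.
\]
The three terms send an $n$-particle vector $\xi$ to mutually orthogonal vectors, so
\begin{equation}\label{Qn}
\|Q_A\xi\|^2\le(6n^2+2n+2)\,\nu(A)^2\|\xi\|^2\,.
\end{equation}

\begin{lemma}\label{aff}
Let $\pi$ be $\pi_\a$ or $\pi_\a\oplus\pi_{\a'}$, and let $\Phi$ denote the field in $\pi$. Then $\sum_jc_j\Phi(h_j)^2$ is essentially selfadjoint on the finite particle vectors, and its closure is affiliated with $\pi(C^*(H))''$.
\end{lemma}
\begin{proof}
By \eqref{Qn}, the finite particle vectors are analytic, so Nelson's theorem gives the essential selfadjointness. The same sum, defined on $\bigcap_jD(\Phi(h_j)^2)$, is a symmetric extension, hence has the same closure. This extension commutes with every unitary in $\pi(C^*(H))'$.
\end{proof}
We denote the closure of $Q_A$ by the same symbol.

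\subsection{Expansion of a Gaussian state}
For a trace class operator $\rho$ on $e^\H$, put $\tilde\rho(h)=\Tr(\rho\,e^{i\Phi(h)})$, $h\in H$. Let $\T_n$ be the space of trace class operators $\rho$ such that the ranges of $\rho$ and $\rho^*$ consist of vectors with at most $n$ particles.

\begin{lemma}\label{mult}
Let $N(X)<\infty$ and $\rho\in\T_n$. There exists $\rho'\in\T_{n+2}$ such that
\[
\tilde\rho'(h)=X(h,h)\tilde\rho(h)\,,\qquad\|\rho'\|_1\le(4n+2)N(X)\|\rho\|_1\,.
\]
\end{lemma}
\begin{proof}
By the singular value decomposition, we may assume that $\rho=|\xi\rangle\langle\eta|$, with $\xi,\eta$ unit vectors with at most $n$ particles. Take an optimal decomposition \eqref{dec}. For $e\in\H$ we have
\[
[a(e),e^{i\Phi(h)}]=i(e,h)e^{i\Phi(h)}\,,\qquad[a^*(e),e^{i\Phi(h)}]=-i(h,e)e^{i\Phi(h)}\,.
\]
So the operations $\rho\mapsto[\rho,a(e)]$ and $\rho\mapsto[\rho,a^*(e)]$ multiply $\tilde\rho(h)$ by $i(e,h)$ and by $-i(h,e)$, respectively.

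If $\|e\|=1$ and $a=a(e)$, multiplication by $|(e,h)|^2$ is thus realised by
\[
[[\rho,a],a^*]=\rho aa^*-a\rho a^*-a^*\rho a+a^*a\rho\,,
\]
whose trace norm is at most $(n+1)+n+(n+1)+n=4n+2$. By diagonalising $Y$, we realise multiplication by $(h,Yh)$ with trace norm at most $(4n+2)\|Y\|_1$.

Next, write $\psi=\sum_jb_j\,e_j\otimes e_j$, with $\{e_j\}$ orthonormal in $\H$, $b_j\ge0$ and $\sum_jb_j^2=\|\psi\|^2$ (Takagi decomposition). With $a_j=a(e_j)$, multiplication by $(\psi,h\otimes h)=\sum_jb_j(e_j,h)^2$ is realised by
\[
-\sum_jb_j[[\rho,a_j],a_j]=-|\xi\rangle\langle a^*(\psi)\eta|-|a(\psi)\xi\rangle\langle\eta|+2\sum_jb_j|a_j\xi\rangle\langle a_j^*\eta|\,.
\]
As $\|a_j^*\eta\|^2\le n+1$ and $\sum_j\|a_j\xi\|^2\le n$, the Schwarz inequality and \eqref{pair} bound the trace norm by
\[
\Big(\sqrt{(n+1)(n+2)}+\sqrt{n(n-1)}+2\sqrt{n(n+1)}\Big)\|\psi\|\le(4n+2)\|\psi\|\,.
\]
Multiplication by the complex conjugate of $(\psi,h\otimes h)$ is obtained by applying this to $\rho^*$ and taking the adjoint. Averaging the two operators, and adding the contribution of $Y$, we get $\rho'$.
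\end{proof}

For $\rho_0=|\Omega\rangle\langle\Omega|$, the above proof gives $-\frac12\rho_0'=\rho_1$, where
\begin{equation}\label{rho1}
\rho_1=\tfrac12\big(Y-\Tr(Y)\rho_0\big)+\tfrac{\sqrt2}4\big(|\Omega\rangle\langle\psi|+|\psi\rangle\langle\Omega|\big)\,.
\end{equation}
Here $Y$ acts on the one-particle space and $\psi$ is a two-particle vector. Let $\dot\f_X$ be the normal functional $\Tr(\rho_1\,\cdot)$ on $\A(H)$. It does not depend on the decomposition, because
\[
\dot\f_X\big(V(h)\big)=-\tfrac12X(h,h)e^{-\frac12\a(h,h)}\,.
\]

\begin{proposition}\label{series}
Let $\a+X$ be a compatible scalar product, with $N=N_\a(X)<1/4$. Then $\f_{\a+X}$ is normal in the representation $\pi_\a$, and
\[
\|\f_{\a+X}-\f_\a\|\le\frac N{1-4N}\,,\qquad\|\f_{\a+X}-\f_\a-\dot\f_X\|\le\frac52\,\frac{N^2}{1-4N}\,.
\]
\end{proposition}
\begin{proof}
Define $\rho_{m+1}=-\rho_m'/(2m+2)$, by Lemma \ref{mult}. Then $\rho_m\in\T_{2m}$ and
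\[
\tilde\rho_m(h)=\frac1{m!}\Big(-\frac12X(h,h)\Big)^me^{-\frac12\a(h,h)}\,,\qquad\|\rho_{m+1}\|_1\le\frac{4m+1}{m+1}\,N\|\rho_m\|_1\,.
\]
So $\|\rho_1\|_1\le N$ and $\|\rho_m\|_1\le\frac52N^2(4N)^{m-2}$ for $m\ge2$. The series $\rho=\sum_m\rho_m$ converges in trace norm, and $\tilde\rho(h)=\f_{\a+X}(V(h))$. As the Weyl unitaries span a dense subspace of $C^*(H)$, we have $\f_{\a+X}=\Tr(\rho\,\pi_\a(\cdot))$. The estimates follow by summing the geometric series.
\end{proof}

\subsection{The first order term}
The operator $\rho_1$ lives on the whole Fock space. The point of the next proposition is that a fixed fraction of its norm is seen by the subalgebra $\A(H)$.

\begin{proposition}\label{first}
If $N(X)<\infty$, then $\frac16N(X)\le\|\dot\f_X\|\le N(X)$.
\end{proposition}
\begin{proof}
The upper bound is Lemma \ref{mult} with $n=0$. Let $\nu(A)\le1$, $Q=Q_A$, and let $(Y,\psi)$ be an optimal decomposition. By \eqref{Qn}, $\|Q\xi\|^2$ is at most $2$, $10$, $30$ if $\xi$ is a unit vector with $0$, $1$, $2$ particles. So $\Tr(\rho_1Q)$ is well defined, and \eqref{rho1} gives
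\[
\Tr(\rho_1Q)=\Tr(Y\hat A)+\Re(\psi,\psi_A)=\langle X,A\rangle\,.
\]
Let $g(x)=\max\{-3,\min\{x,3\}\}$. By Lemma \ref{aff}, $g(Q)\in\A(H)$. Since $|x-g(x)|\le x^2/12$, the spectral theorem gives
\[
\big|\big(\xi,(Q-g(Q))\eta\big)\big|\le\tfrac1{12}\|Q\xi\|\,\|Q\eta\|\,,\qquad\xi,\eta\in D(Q)\,.
\]
Diagonalising $Y$ in \eqref{rho1}, we obtain
\[
\big|\Tr\big(\rho_1(Q-g(Q))\big)\big|\le\frac1{12}\Big(\frac{10+2}2\,\|Y\|_1+\frac{\sqrt2}2\sqrt{2\cdot30}\,\|\psi\|\Big)\le\frac12N(X)\,.
\]
Therefore $3\|\dot\f_X\|\ge\dot\f_X(g(Q))\ge\langle X,A\rangle-\frac12N(X)$. We conclude by taking the supremum over $A$, see Lemma \ref{dual}.
\end{proof}

\section{Gaussian states, norm distance, quasi-equivalence}
In this section $(H,\b)$ is any symplectic space, and $\a,\a'$ are any two compatible scalar products. As above, $X=\a'-\a$ and $\a_t=\a+tX$.

\subsection{Norm distance}
\begin{theorem}\label{main}
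We have
\[
\frac1{440}\min\{1,N_\a(X)\}\le\|\f_{\a'}-\f_\a\|\le9\min\{1,N_\a(X)\}\,.
\]
With other universal constants, the same holds with $M(X)$ or $\Lambda(X)$ in place of $N_\a(X)$.
\end{theorem}
\begin{proof}
Put $N=N_\a(X)$. If $N\le2/9$, the upper bound follows from Proposition \ref{series}. Otherwise it is trivial, as the distance is at most $2$.

If $N\le1/40$, Propositions \ref{series} and \ref{first} give
\begin{equation}\label{small}
\|\f_{\a'}-\f_\a\|\ge N\Big(\frac16-\frac{25}9N\Big)\ge\frac N{11}\,.
\end{equation}
Suppose now that $N>1/40$. Restricting the states to $C^*(H_0)$, with $H_0\subset H$, does not increase their distance. By \eqref{finite}, we may so assume that $H$ is finite-dimensional; then $N<\infty$ by Lemma \ref{ineq}. Consider the usual beam splitter homomorphism
\[
\gamma_t:C^*(H)\to C^*(H)\otimes_{\min}C^*(H)\,,\qquad V(h)\mapsto V(\sqrt t\,h)\otimes V(\sqrt{1-t}\,h)\,.
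\]
Evaluating on the Weyl unitaries, we see that
\[
\f_{\a_t}-\f_\a=\big((\f_{\a'}-\f_\a)\otimes\f_\a\big)\circ\gamma_t\,,
\]
thus $\|\f_{\a_t}-\f_\a\|\le\|\f_{\a'}-\f_\a\|$. Choose $t=1/(40N)$. Then \eqref{small}, applied to $tX$, gives $\|\f_{\a'}-\f_\a\|\ge1/440$.

The last assertion follows by Theorem \ref{modular}.
\end{proof}

By \eqref{DL}, this proves \eqref{intro1} and \eqref{intro3}. Let us look at three cases.

\smallskip\noindent
$\bullet$ If $\b=0$, then $\nu(A)=\|A\|_2$ and $N(X)=\|X\|_2$. We get the estimate of \cite{DMR}, apart from the constants.

\smallskip\noindent
$\bullet$ If $H=\H$, namely $\f_\a$ is a Fock state, the decomposition \eqref{dec} is unique. For one mode and $X=\e\a$, $\e>0$, we have $N(X)=\e$, and the distance is $\e/(1+\e/2)$. So the bound $N/(1-4N)$ in Proposition \ref{series} is sharp to first order.

\smallskip\noindent
$\bullet$ Let $\f_\a$ be the thermal state of $n$ modes, each with mean occupation number $\theta\in(0,1]$, and let $X=\e\a$, $\e>0$. Here $G$ is a scalar of order $\sqrt\theta$. Taking the trace in the definition of $M$, we find $M(X)=\e\min\{2n,\sqrt{2n}/(2G)\}$. Therefore
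\[
\|\f_{\a'}-\f_\a\|\asymp\min\big\{1,\ \e n,\ \e\sqrt{n/\theta}\,\big\}\,.
\]
So neither the trace class term nor the Hilbert--Schmidt terms can be dropped.

\smallskip
For a real linear functional $\ell$ on $H$, let $\f_{\a,\ell}$ be the Gaussian state with mean $\ell$, namely $\f_{\a,\ell}(V(h))=e^{i\ell(h)}\f_\a(V(h))$. Let $\|\ell\|\in[0,\infty]$ be the norm of $\ell$ with respect to $\a$.

\begin{corollary}\label{means}
With $\delta=\min\{1,\|\ell'-\ell\|+N_\a(X)\}$, we have
\[
\delta/2000\le\|\f_{\a',\ell'}-\f_{\a,\ell}\|\le9\,\delta\,.
\]
\end{corollary}
\begin{proof}
The maps $V(h)\mapsto e^{i\ell(h)}V(h)$ give automorphisms of $C^*(H)$. So we may take $\ell=0$, and we have $\|\f_{\a',\ell'}-\f_{\a,\ell'}\|=\|\f_{\a'}-\f_\a\|$. Put $\lambda=\|\ell'\|$ and $u=\|\f_{\a',\ell'}-\f_\a\|$.

If $\lambda<\infty$, then $\ell'=\a(k,\cdot)$ with $k\in\bar H$, and $\f_{\a,\ell'}$ is given by the vector $e^{i\Phi(-ik/2)}\Omega$. Thus $\|\f_{\a,\ell'}-\f_\a\|\le2(1-e^{-\lambda^2/4})^{1/2}\le\lambda$. In every case we get
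\[
\big|\,u-\|\f_{\a'}-\f_\a\|\,\big|\le\min\{2,\lambda\}\,,
\]
and the upper bound follows from Theorem \ref{main}.

If $\a(h,h)=1$, the field $\Phi(h)$ has the standard normal law $\mu$ in $\f_\a$, and a normal law with median $\ell'(h)$ in $\f_{\a',\ell'}$. Comparing the probabilities of a half-line, we get $u\ge2\mu([0,\lambda))\ge\frac23\min\{1,\lambda\}$. Hence $\|\f_{\a'}-\f_\a\|\le4u$, and $\delta\le(\frac32+4\cdot440)u$.
\end{proof}

When the distance is close to $2$, the relevant quantity is its gap from $2$. This is governed by the transition amplitude $\tau$, namely the scalar product of the vectors that represent the two states in the natural cone. Recall that $\tau$ is an explicit one-particle determinant \cite{Ho72,Ya}, and satisfies \eqref{tau} \cite{Ar74}. So the whole range is covered by the following formula.

\begin{corollary}
We have
\[
-\log\big(1-\tfrac12\|\f_{\a'}-\f_\a\|\big)\asymp\min\{1,N_\a(X)\}-\log\tau\,.
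\]
\end{corollary}
\begin{proof}
With $u=\frac12\|\f_{\a'}-\f_\a\|$, eq.~\eqref{tau} gives $1-u\le\tau$ and $\tau^2\le(1-u)(1+u)$. Therefore
\[
\max\{u,-\log\tau\}\le-\log(1-u)\le u-2\log\tau\,,
\]
and Theorem \ref{main} applies.
\end{proof}

\subsection{Quasi-equivalence}
\begin{theorem}\label{qe}
The following are equivalent:
\begin{itemize}
\item[$(i)$] $\f_\a$ and $\f_{\a'}$ are quasi-equivalent;
\item[$(ii)$] $\f_\a$ and $\f_{\a'}$ are not disjoint;
\item[$(iii)$] $\a$ and $\a'$ are equivalent, and $N_\a(X)<\infty$;
\item[$(iv)$] $\a$ and $\a'$ are equivalent, and $X=Y+\{G,Z\}+[D,W]$ for some symmetric operators on $\bar H$, with $Y$ trace class and $Z,W$ Hilbert--Schmidt;
\item[$(v)$] $\a$ and $\a'$ are equivalent, and $(S+X)^{1/2}-S^{1/2}$ is Hilbert--Schmidt.
\end{itemize}
\end{theorem}
Condition $(v)$ is the one of Araki and Yamagami \cite{AY82}, and the dichotomy $(i)\Leftrightarrow(ii)$ is also known, see \cite{MY}. The new conditions are $(iii)$ and $(iv)$.
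\begin{proof}
As $\a'$ is compatible, $S+X\ge0$. So $(iii)$, $(iv)$, $(v)$ are equivalent by Theorem \ref{modular}. Clearly $(i)\Rightarrow(ii)$.

$(iii)\Rightarrow(i)$: By Lemmas \ref{base} and \ref{mono}, $N_{\a_t}(X)\le C<\infty$ for all $t\in[0,1]$. If $C|t-s|<1/4$, Proposition \ref{series} shows that each of $\f_{\a_s}$, $\f_{\a_t}$ is normal in the GNS representation of the other, so they are quasi-equivalent. We get $(i)$ in finitely many steps.

$(ii)\Rightarrow(iii)$: Let $\mathcal M$ be the von Neumann algebra generated by $\pi_\a\oplus\pi_{\a'}$. If $1\oplus z\in\mathcal M$ for some scalar $z\ne1$, the two representations have no non-zero intertwiner, contrary to $(ii)$.

Suppose that $\a$ and $\a'$ are not equivalent. Interchanging them if necessary, we find $h_n\in H$ with $\a(h_n,h_n)\to0$ and $\a'(h_n,h_n)\to\infty$. Computing matrix elements between the vectors $V(k)\Omega$, we see that $V(h_n)\to1\oplus0$ weakly, a contradiction.

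Suppose next that $N_{\a_{1/2}}(X)=\infty$. By Lemma \ref{dual}, there are $A_n\in\F(H)$ with $\langle X,A_n\rangle=1$ and $\nu_{\a_{1/2}}(A_n)\to0$. By Lemma \ref{mono}, also $\nu_\a(A_n)\to0$ and $\nu_{\a'}(A_n)\to0$. Let $Q_n$, $Q'_n$ be the quadratic observables of $A_n$ for $\a$ and $\a'$. In $\pi_\a\oplus\pi_{\a'}$, the operator $\sum_jc_j(\Phi(h_j)^2-\a(h_j,h_j))$ associated with $A_n$ is $Q_n\oplus(Q'_n+1)$. By Lemma \ref{aff},
\[
e^{iQ_n}\oplus e^{i}e^{iQ'_n}\in\mathcal M\,.
\]
By \eqref{Qn}, $Q_n$ and $Q'_n$ tend to zero on the finite particle vectors. So these unitaries converge strongly to $1\oplus e^i$, again a contradiction.

Thus $N_{\a_{1/2}}(X)<\infty$. Lemma \ref{base}, applied to the pair $(\a_{1/2},\a)$, gives $N_\a(X)<\infty$.
\end{proof}

The corresponding statement for Bogoliubov isomorphisms is immediate, cf.\ \cite[Sect.~3.3]{Lo}, \cite{CM}.

\begin{corollary}
Let $H_k\subset\H_k$, $k=1,2$, be standard subspaces, not necessarily factorial, and $T:H_1\to H_2$ a symplectic bijection. The map $V(h)\mapsto V(Th)$ extends to a normal isomorphism $\A(H_1)\to\A(H_2)$ iff $T$ is bounded and $T^*T-1$ has the form \eqref{intro2}, with $L$ the modular Hamiltonian of $H_1$, $Y$ trace class and $Z,W$ Hilbert--Schmidt.
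\end{corollary}
\begin{proof}
Apply Theorem \ref{qe} on $H_1$, with $\a'(h,k)=\Re(Th,Tk)$, and use \eqref{DL}. If $T$ is bounded, so is $T^{-1}$ by the open mapping theorem.
\end{proof}

\section{QFT and the mass dependence of the vacuum}
We now compare the vacuum states of the free scalar field with masses $m>0$ and $0$, on the unit ball $B\subset\RR^d$, $d\le3$. For a ball of radius $R$, one replaces $m$ by $mR$.

Let $H$ be the space of real Cauchy data $h=f\oplus g$, with $f,g\in C_0^\infty(B)$. If $d=1$, we require $\int g=0$, as in \cite[Sect.~5]{Lo}. With $\mu_m=(|\bp|^2+m^2)^{1/2}$, the symplectic form and the vacuum scalar products are
\[
\b(f\oplus g,f'\oplus g')=\frac12\int(gf'-fg')\,dx\,,\qquad\a_m(h,h)=\frac12\int\big(\mu_m|\hat f|^2+\mu_m^{-1}|\hat g|^2\big)d\bp\,.
\]
On $H$, all the $\a_m$, $m\ge0$, are equivalent to the scalar product of the Sobolev space $H^{1/2}\oplus H^{-1/2}$ \cite[Sects.~5.1, 5.2]{Lo}. We put $\f_m=\f_{\a_m}$.

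The quasi-equivalence in the next theorem is due to Eckmann and Fr\"ohlich \cite{EF} for $d=2,3$, and to Conti and Morsella \cite{CM} for $d=1$. Our proof uses only the massless one-particle structure, and gives the order of the distance.

\begin{theorem}\label{mass}
Let $d\le3$. The states $\f_m$ and $\f_0$ on $C^*(H)$ are quasi-equivalent for every $m>0$. For $0<m\le1/2$ we have
\[
\|\f_m-\f_0\|\asymp\e_d(m)\,,\qquad\e_d(m)=\begin{cases}m\,,&d=2\,,\\ m^2\log(1/m)\,,&d=1,3\,.\end{cases}
\]
\end{theorem}
\begin{proof}
Let $X_m=\a_m-\a_0$ and $N=N_{\a_0}$. By Theorems \ref{main} and \ref{qe}, we have to show that $N(X_m)$ is finite, and of order $\e_d(m)$ for $m\le1/2$. In the following, $C$ is independent of $m$ and $\|h\|^2=\a_0(h,h)$.

\emph{A trace class estimate.} Fix $\chi_0\in C_0^\infty(\RR^d)$, equal to $1$ on $B$ and supported in $2B$. Let $\langle\bp\rangle=(1+|\bp|^2)^{1/2}$. The norm of $\chi_0e^{-i\bp x}$ in $H^{\pm1/2}$ is at most $C\langle\bp\rangle^{\pm1/2}$, so
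\[
|\hat f(\bp)|^2\le C\langle\bp\rangle^{-1}\|h\|^2\,,\qquad|\hat g(\bp)|^2\le C\langle\bp\rangle\,\vartheta(\bp)\|h\|^2\,.
\]
Here $\vartheta=1$ if $d=2,3$. If $d=1$, we may take $\vartheta=\min\{1,|\bp|^2\}$, by using $\chi_0(e^{-i\bp x}-1)$ and $\int g=0$. The forms $|\hat f(\bp)|^2$ and $|\hat g(\bp)|^2$ have rank at most two. By Lemmas \ref{dual} and \ref{ineq}, a form $X(h,h)=\int(w_+|\hat f|^2+w_-|\hat g|^2)d\bp$ therefore satisfies
\begin{equation}\label{weights}
N(X)\le C\int\big(|w_+|\langle\bp\rangle^{-1}+|w_-|\langle\bp\rangle\vartheta\big)d\bp\,.
\end{equation}
Let $\eta$ be a real, smooth, even function, equal to $0$ for $|\bp|\le1/2$ and to $1$ for $|\bp|\ge1$. Set
\[
X_*(h,h)=\frac14\int\eta\,\big(|\bp|^{-1}|\hat f|^2-|\bp|^{-3}|\hat g|^2\big)d\bp\,.
\]
By Taylor's formula in $m^2$, the weights of $X_m-m^2X_*$ satisfy $|w_+|\le Cm^4|\bp|^{-3}$ and $|w_-|\le Cm^4|\bp|^{-5}$ for $|\bp|\ge1$. As $d\le3$, eq.~\eqref{weights} gives
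\begin{equation}\label{rest}
N(X_m-m^2X_*)\le C(m^4+m^2+I_m^++I_m^-)\,,
\end{equation}
where
\[
I_m^+=\int_{|\bp|\le1}(\mu_m-\mu_0)\,d\bp\,,\qquad I_m^-=\int_{|\bp|\le1}(\mu_0^{-1}-\mu_m^{-1})\,\vartheta\,d\bp
\]
are finite. We have $\mu_m-\mu_0\asymp m^2/\mu_m$ and $\mu_0^{-1}-\mu_m^{-1}=(\mu_m-\mu_0)/(\mu_0\mu_m)$. So, for $m\le1/2$,
\begin{align*}
d=1:&\qquad I_m^-\le I_m^+\asymp m^2\int_0^1\frac{dr}{\sqrt{r^2+m^2}}\asymp\e_1(m)\,,\\
d=2,3:&\qquad\tfrac12I_m^+\le I_m^-\asymp m^2\int_0^1\frac{r^{d-2}\,dr}{r^2+m^2}\asymp\e_d(m)\,.
\end{align*}

\emph{The form $X_*$.} We show that $N(X_*)<\infty$. Embed $H$ in the complex space $L^2(\RR^d)$ by
\[
h=2^{-1/2}\big(\mu_0^{1/2}f-i\mu_0^{-1/2}g\big)\,;
\]
the scalar product of $L^2$ then restricts to $\a_0+i\b$. Let $b$ be the Fourier multiplier $\eta/(2|\bp|^2)$, and let $\chi\in C_0^\infty(\RR^d)$ be equal to $1$ on $3B$. We have
\[
X_*(h,h)=\Re\int h\cdot bh\,dx=\Re\int h\cdot\chi bh\,dx+\Re\int h\cdot(1-\chi)bh\,dx\,.
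\]
As $d\le3$, the function $\eta/|\bp|^2$ is square integrable, so the kernel of $\chi b$ belongs to $L^2(\RR^{2d})$. The first term is thus of the form $\Re(\psi,h\otimes h)$.

The multipliers $b\mu_0^{\pm1/2}$ are smooth symbols. So, outside any neighbourhood of the origin, their convolution kernels $k_\pm$ are smooth and rapidly decreasing with all derivatives. Hence the kernels $(1-\chi(x))k_\pm(x-y)\chi_0(y)$ are Schwartz functions, and define trace class operators from every Sobolev space to $L^2$. It follows that $h\mapsto(1-\chi)bh$ is of trace class on $\bar H$, and the second term is a trace class form. By Lemma \ref{ineq}, $N(X_*)<\infty$.

Together with \eqref{rest}, this shows that $N(X_m)<\infty$ for all $m$, and that $N(X_m)\le C\e_d(m)$ for $m\le1/2$.

\emph{Lower bound.} Fix a non-zero $u\in C_0^\infty(B)$, $u\ge0$. For $|\bp|\le1$ we have $\Re\hat u(\bp)\ge\cos(1)\,\hat u(0)>0$. Take $h=u\oplus0$ if $d=1$, and $h=0\oplus u$ if $d=2,3$. The integrand in $X_m(h,h)$ has constant sign, so $|X_m(h,h)|$ is at least a fixed multiple of $I_m^+$, respectively of $I_m^-$. By Lemma \ref{ineq}, $N(X_m)\ge C^{-1}\e_d(m)$.
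\end{proof}

\end{document}
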